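\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
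\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Sp}{Sp}

\title{Hives and Frame Homotopy for Real and Quaternionic Fusion Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horn's problem asks when there are Hermitian matrices with given spectra whose sum also has a given spectrum. We determine when any two solutions can be deformed into one another. This contains the homotopy problems for fusion frames and operator-valued frames, which Needham and Shonkwiler posed over the real and complex numbers and solved over the complex numbers. Over the reals, we show that the path components are governed by a single face of the Knutson--Tao hive cone and can be counted in polynomial time. For equal ranks the answer has a closed form: a non-empty space of tight fusion frames of $N$ subspaces of dimension $k$ in $\R^d$ is disconnected exactly when $Nk(d-k)<d^2$ and $Nk/d$ has even denominator. Over the quaternions, all of the non-empty spaces are $2$-connected. This follows from a non-abelian connectedness theorem for sums of adjoint orbits, valid in every symmetric space whose multiplicities are at least $2$.
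\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\K$ be $\R$, $\CC$, or the quaternions $\HH$. A \emph{fusion frame} for $\K^d$ is a list of subspaces whose orthogonal projections $P_1,\dots,P_N$ have an invertible sum
\[
S=P_1+\dots+P_N,
\]
called the \emph{frame operator}. A signal $v$ is stored as $(P_1v,\dots,P_Nv)$. Recovery is simplest when the fusion frame is \emph{tight}, meaning that $S$ is a scalar, which is then called the \emph{frame bound}. More generally, an \emph{operator-valued frame} is a list of matrices $F_i\in\K^{d\times k_i}$ of rank $k_i$ for which the operators $P_i=F_iF_i^*$ have an invertible sum. Classical frames are the case $k_1=\dots=k_N=1$.

In this setting the norm of a frame vector is replaced by the spectrum of $P_i$. We list all spectra in non-increasing order and write $\cH_\alpha$ for the set of Hermitian $d\times d$ matrices over $\K$ with spectrum $\alpha$. For $N\geq2$ and spectra $\br=(\br_1,\dots,\br_N)$ and $\blam$, put
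\[
\cP^\K_{\blam}(\br)=\{(P_1,\dots,P_N): P_i\in\cH_{\br_i},\ P_1+\dots+P_N\in\cH_{\blam}\}.
\]
Taking $\br_i=(1,\dots,1,0,\dots,0)$ and $\blam$ constant gives the tight fusion frames with prescribed ranks. There are two basic things to ask about these spaces:
\begin{enumerate}
\item For which data is $\cP^\K_{\blam}(\br)$ non-empty?
\item When it is non-empty, what are its path components?
\end{enumerate}

The first question is Horn's problem, solved by Klyachko~\cite{Kly} and Knutson and Tao~\cite{KT}. Its answer does not depend on $\K$~\cite{Ful}, and we call data for which the space is non-empty \emph{admissible}. The specialization to tight fusion frames is worked out in~\cite{CFMWZ,BLR}.

The second question descends from Larson's frame homotopy conjecture for unit-norm tight frames~\cite{DS}, proved by Cahill, Mixon, and Strawn~\cite{CMS}. For classical frames with any spectrum and norms, Needham and Shonkwiler proved connectedness over $\CC$~\cite{NS21} and over $\HH$~\cite{NS22}. Real frame spaces can be disconnected~\cite{KM}, and sufficient conditions for their connectedness are given by Mare~\cite{Mare24,Mare26} and by Caine, Needham, and Shonkwiler~\cite{CNS}. In~\cite[\S1.1]{NS23}, Needham and Shonkwiler asked the question for tight fusion frames and operator-valued frames over $\R$ and $\CC$, and showed that the complex spaces are always connected. We know of no earlier solution for higher ranks over $\R$ or $\HH$. Here we settle both cases, for all ranks and all spectra.

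The real answer uses the same combinatorics as the solution of Horn's problem. \emph{Hive chains} (\S\ref{sub:hives}) are arrays of real numbers satisfying explicit linear \emph{rhombus inequalities}. The data are admissible exactly when some hive chain has boundary $(\br;\blam)$. Collect all the rhombus inequalities which are equalities for at least one hive chain with this boundary. The hive chains, now with arbitrary boundary, for which all of these are equalities form a polyhedral cone $\cC$, which we call the \emph{core} of $(\br;\blam)$.

\begin{thm}\label{thm:real}
Let $(\br;\blam)$ be admissible, with core $\cC$.
\begin{enumerate}
\item[(a)] The set of $(U_1,\dots,U_N)\in\Or(d)^N$ with $\sum_iU_i\diag(\br_i)U_i^*=\diag(\blam)$ has exactly $2^{\dim\cC}$ path components.
\item[(b)] Suppose $\cC$ contains an integer hive chain with boundary $(\mu_1,\dots,\mu_N;\nu)$, where every entry of every $\mu_i$ is even and every entry of $\nu$ is odd. Then $\cP^\R_{\blam}(\br)$ has two path components, which are exchanged by any reflection of $\R^d$. Otherwise, and in particular whenever $d$ is odd, $\cP^\R_{\blam}(\br)$ is path-connected.
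\item[(c)] For rational data, these numbers of components can be computed in polynomial time.
\end{enumerate}
\end{thm}

Corollary~\ref{cor:count} gives the corresponding counts for operator-valued frames and for a fixed frame operator. For tight fusion frames we can be more explicit:

\begin{thm}\label{thm:tight}
Consider the space of tight fusion frames in $\R^d$ with ranks $k_1,\dots,k_N$.
\begin{enumerate}
\item[(a)] If $\sum_i\min(k_i,d-k_i)\geq2d$, the space is non-empty and path-connected.
\item[(b)] If $k_1=\dots=k_N=k$ and the space is non-empty, then it is disconnected if and only if $Nk(d-k)<d^2$ and the frame bound $Nk/d$, in lowest terms, has even denominator.
\end{enumerate}
\end{thm}

The disconnected spaces in (b) are single $\Or(d)$-orbits. With unequal ranks there are less obvious obstructions: Example~\ref{ex:eight} is a disconnected space containing a four-parameter family of orbits.

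The quaternionic answer is a case of a theorem about symmetric spaces. Its terminology is recalled in \S\ref{sec:orbits}.

\begin{thm}\label{thm:orbits}
Let $\fg=\fk\oplus\fp$ be a Cartan decomposition of a real semisimple Lie algebra whose multiplicities are all at least $m\geq2$. For any orbits $\mathcal O_1,\dots,\mathcal O_n\subset\fp$ of the isotropy representation, the space
\[
\{(x_1,\dots,x_n)\in\mathcal O_1\times\dots\times\mathcal O_n: x_1+\dots+x_n=0\}
\]
is empty or $(m-2)$-connected. In particular, every non-empty $\cP^\HH_{\blam}(\br)$ is path-connected and has $\pi_1=\pi_2=0$.
\end{thm}

This is a non-abelian counterpart of the connectedness theorem of Mare~\cite{Mare05} on which~\cite{NS22} is based.

Our starting point is the view of frames as points of adjoint orbits from~\cite{NS22}, combined with Kirwan's Morse theory~\cite{Kir}, which is applied to frames in~\cite{NS23,CNS}. Over $\R$, the solution space is homotopy equivalent to the set of semistable points in a product of flag manifolds, so it can only be disconnected by hypersurfaces of unstable points. We show that crossing such a hypersurface has the same effect as a change of signs. This idea is a real form of the Atiyah--Bott lemma, which Baird and Heydari~\cite{BH} use to compute the mod $2$ cohomology of real quotients. It remains to find the hypersurfaces. Their equations are the common factors of all invariants with weight proportional to $(\br;\blam)$. Since hives count invariants, these common factors correspond to common summands of hives, and this is where the core comes from.

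\section{Frame Spaces and Hives}

\subsection{Frame Spaces}\label{sub:spaces}

Let $K_d$ be $\Or(d)$, $\Un(d)$, or $\Sp(d)$, according to $\K$, and let $S=\diag(\blam)$. All of our spaces are built from
\[
\cE^\K=\Big\{(U_1,\dots,U_N)\in K_d^N:\sum_iU_i\diag(\br_i)U_i^*=S\Big\}.
\]
Let $\cP_S^\K(\br)\subset\cP^\K_{\blam}(\br)$ consist of the tuples with sum $S$. When each $\br_i$ is non-negative with $k_i\geq1$ nonzero entries, let $\cF^\K_{\blam}(\br)$ and $\cF^\K_S(\br)$ be the spaces of tuples $F_i\in\K^{d\times k_i}$ for which $(F_iF_i^*)_i$ lies in $\cP^\K_{\blam}(\br)$ and $\cP^\K_S(\br)$, respectively. These are all compact real algebraic sets, so their components and path components agree.

Let $L_0,L_1,\dots,L_N\subset K_d$ be the centralizers of $S,\diag(\br_1),\dots,\diag(\br_N)$. Each is a block diagonal product of groups $K_j$. Diagonalizing the $P_i$ and taking singular value decompositions of the $F_i$ gives
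\begin{equation}\label{eq:quotients}
\begin{aligned}
\cP_S&\simeq\cE/(L_1\times\dots\times L_N),&\quad \cP_{\blam}&\simeq(K_d\times\cP_S)/L_0,\\
\cF_S&\simeq(\cE\times K_{k_1}\times\dots\times K_{k_N})/(L_1\times\dots\times L_N),&\quad \cF_{\blam}&\simeq(K_d\times\cF_S)/L_0.
\end{aligned}
\end{equation}
Here $L_i$ acts on $K_{k_i}$ through its upper left $k_i\times k_i$ block, and all four actions are free.

\subsection{Hives}\label{sub:hives}

Cut the triangle $\{p,q\geq0,\ p+q\leq d\}$ into small triangles along the lines where $p$, $q$, or $p+q$ is an integer. A \emph{rhombus} is a pair of small triangles with a common edge. For a real function $H$ on the lattice points of the triangle, the \emph{excess} of a rhombus is the sum of $H$ at the ends of the common edge minus the sum of $H$ at the other two vertices. We call $H$ a \emph{hive} if $H(0,0)=0$ and every excess is non-negative. Its \emph{boundary} is the triple $(\alpha,\beta;\gamma)$ of non-increasing vectors with entries
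\[
\alpha_j=H(j,0)-H(j-1,0),\quad\beta_j=H(d-j,j)-H(d-j+1,j-1),\quad\gamma_j=H(0,j)-H(0,j-1).
\]

A \emph{hive chain} with boundary $(\mu_1,\dots,\mu_N;\nu)$ is a list of hives $H_2,\dots,H_N$ with boundaries $(\gamma^{(i-1)},\mu_i;\gamma^{(i)})$, where $\gamma^{(1)}=\mu_1$ and $\gamma^{(N)}=\nu$. The intermediate $\gamma^{(i)}$ are free. They stand for the spectra of the partial sums $P_1+\dots+P_i$, as eigensteps do for classical frames. Hive chains form a rational polyhedral cone on which the boundary is a linear function. We say that a hive chain is \emph{flat} at a rhombus if the excess there is zero.

\begin{thm}[Klyachko~\cite{Kly}, Knutson--Tao~\cite{KT}; see~\cite{Ful}]\label{thm:KT}
For each $\K$, the space $\cP^\K_{\blam}(\br)$ is non-empty if and only if some hive chain has boundary $(\br;\blam)$. The number of integer hive chains with boundary $(\mu_1,\dots,\mu_N;\nu)$ is the multiplicity of $V_\nu$ in $V_{\mu_1}\otimes\dots\otimes V_{\mu_N}$, where $V_\mu$ is the irreducible representation of $\GL_d(\CC)$ with highest weight $\mu$.
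\end{thm}

Both statements are usually given for $N=2$, and follow in general by adding one term at a time.

\begin{definition}\label{def:core}
Let $(\br;\blam)$ be admissible. A rhombus is \emph{active} if some hive chain with boundary $(\br;\blam)$ is flat there. The \emph{core} $\cC$ is the cone of all hive chains which are flat at every active rhombus. The \emph{parity code} $\cB\subset(\Z/2)^{d(N+1)}$ consists of the boundaries of the integer points of $\cC$, reduced modulo $2$.
\end{definition}

Since $\cC$ is closed under addition, $\cB$ is a linear subspace.

\begin{example}
Let $d=N=2$. Traceless real symmetric matrices form a plane, so $\cP^\R_{\blam}(\br)$ is a space of planar triangles with fixed side lengths. The three rhombus inequalities are the triangle inequalities. If they are strict, no rhombus is active and $\cC$ is the whole five-dimensional cone of hives. It contains the integer hive with boundary $((2,0),(2,0);(3,1))$. The two components in Theorem~\ref{thm:real}(b) are the two orientations of the triangle.
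\end{example}

\section{Sums of Adjoint Orbits}\label{sec:orbits}

Let $\fg=\fk\oplus\fp$ be a Cartan decomposition. The \emph{isotropy representation} is the adjoint action on $\fp$ of the connected group $K$ with Lie algebra $\fk$. Let $\fa\subset\fp$ be a maximal abelian subspace and $W$ its Weyl group, so that each $K$-orbit meets $\fa$ in a $W$-orbit. For a reflecting hyperplane $\Pi\subset\fa$, let $\fp_\Pi\subset\fp$ be the sum of the spaces belonging to the restricted roots with kernel $\Pi$. Then $\fp=\fa\oplus\bigoplus_\Pi\fp_\Pi$, and the \emph{multiplicities} are the numbers $\mathbf m(\Pi)=\dim\fp_\Pi$. For $\fg=\mathfrak{sl}_d(\K)$, the space $\fp$ consists of the traceless Hermitian matrices and all multiplicities are $\dim_\R\K$.

If $b,y\in\fa$, then $y$ is a critical point of the height function $\langle b,\cdot\rangle$ on $K\cdot y$. The negative space of its Hessian is the sum of those $\fp_\Pi$ for which $b$ and $y$ lie strictly on the same side of $\Pi$~\cite{DKV}.

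\subsection{Three Known Results}

\begin{thm}[\L ojasiewicz~\cite{Loj}; see also~\cite{Ler}]\label{thm:Loj}
Let $f\geq0$ be an analytic function on a compact analytic Riemannian manifold. Then $f$ has finitely many critical values. On the set of points along whose trajectories $f\to0$, the negative gradient flow extends continuously to time $\infty$, giving a strong deformation retraction onto $f^{-1}(0)$.
\end{thm}

\begin{thm}[{Kirwan~\cite[\S4]{Kir}}]\label{thm:Kirwan}
Let a compact connected group $U$ act on a compact connected symplectic manifold with momentum map $\Phi$. Let $x$ be a critical point of $\|\Phi\|^2$ and $b=\Phi(x)$. The codimension of the Morse stratum through $x$ is the index of $\langle b,\Phi\rangle$ at $x$ minus the dimension of the coadjoint orbit of $b$. It is positive unless $x$ is a global minimum.
\end{thm}

\begin{thm}[Kapovich--Leeb--Millson~\cite{KLM1,KLM2}]\label{thm:KLM}
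The set of $(a_1,\dots,a_n)\in\fa^n$ with $0\in K\cdot a_1+\dots+K\cdot a_n$ depends only on the reflection group $(\fa,W)$, and not otherwise on $\fg$.
\end{thm}

\subsection{Connectedness}

We will bound the index of each critical point from below by a linear function of the multiplicities. Theorem~\ref{thm:KLM} lets us evaluate that function on other symmetric spaces, and the following observation supplies the ones we need. Let $\mathbf1$ be the constant multiplicity function, which belongs to a split Lie algebra with Weyl group $W$.

\begin{lem}\label{lem:mult}
If $\fg$ is simple with least multiplicity $m$, then $\mathbf m-(m-1)\mathbf1$ is the multiplicity function of a simple Lie algebra with the same Weyl group.
\end{lem}

\begin{proof}
This is clear if $m=1$ or $\mathbf m$ is constant. By the classification~\cite[Chapter~X, Table~VI]{Hel}, in every other case $W$ has type $B_l$ with $l\geq2$, and the multiplicities $(m',m'')$ of the hyperplanes $t_i=\pm t_j$ and $t_i=0$ are one of
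\[
(2,2k+3),\quad(4,4k+3),\quad(4,5),\quad(6,9)\qquad(k\geq0).
\]
If $m'<m''$, subtraction leaves $(1,m''-m'+1)$, which belongs to $\mathfrak{so}(l,l+m''-m'+1)$. The only other pair is $(4,3)$. It leaves $(2,1)$, which belongs to $\mathfrak{su}(l,l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
The space is a product over the simple factors, so assume that $\fg$ is simple with least multiplicity $m$. Put $X=\prod_i\mathcal O_i$, $\Phi(x)=\sum_ix_i$, and $f=\frac12\|\Phi\|^2$, and assume $Z=\Phi^{-1}(0)$ is non-empty.

A point $x$ is critical for $f$ exactly when each $x_i$ lies in the centralizer $\fp_b$ of $b=\Phi(x)$. Consider such a point with $b\neq0$, and conjugate so that $b\in\fa$. Let $K_b$ be the identity component of the stabilizer of $b$. Then $x_i\in K_b\cdot y_i$ for some $y_i\in\fa$. For a reflecting hyperplane $\Pi\not\ni b$, let $n_\Pi$ count the $y_i$ lying strictly on the same side of $\Pi$ as $b$. Define
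\[
I(\mathbf m)=\sum_{\Pi\not\ni b}(n_\Pi-1)\,\mathbf m(\Pi).
\]

First, the index of $f$ at $x$ is at least $I(\mathbf m)$. Indeed, the Hessian of $f$ is the Hessian of $\langle b,\Phi\rangle$ plus $\|d\Phi\|^2$. The negative space of the former has dimension $\sum_{\Pi\not\ni b}n_\Pi\mathbf m(\Pi)$. It is mapped by $d\Phi$ into $\fp_b^\perp$, which has dimension $\sum_{\Pi\not\ni b}\mathbf m(\Pi)$. The Hessian of $f$ is negative definite on the kernel of this map.

Second, $I(\mathbf m)\geq1$. Let $U$ be the compact adjoint group with Lie algebra $\fk\oplus\sqrt{-1}\,\fp$, acting on the product of the $U$-orbits of the $\sqrt{-1}\,x_i$. Its momentum map is the sum. The point $\sqrt{-1}\,x$ is critical for the squared norm, and it is not a global minimum because $Z\neq\emptyset$. Exactly $\mathbf m(\Pi)$ pairs of opposite roots of $U$ restrict to functionals on $\fa$ with kernel $\Pi$, and each pair accounts for two real dimensions. So the codimension in Theorem~\ref{thm:Kirwan} is $2I(\mathbf m)$, which is therefore positive.

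Third, $I(\mathbf m')\geq1$ for the multiplicity function $\mathbf m'$ of any $\fg'$ with the same $(\fa,W)$. We know that $b\in\sum_iK_b\cdot y_i$. This says that the components of the $y_i$ in the center of the centralizer $\fg_b$ add up to $b$, and that their remaining components satisfy the condition of Theorem~\ref{thm:KLM} for the semisimple part of $\fg_b$. The Weyl group of that part is the stabilizer of $b$ in $W$. Hence $b\in\sum_iK_b'\cdot y_i$ in $\fg'$ as well, which gives a critical point there with the same $b$ and $y_i$. Theorem~\ref{thm:KLM} also shows that $0\in\sum_iK'\cdot y_i$. So the second step applies to $\fg'$.

By linearity and Lemma~\ref{lem:mult},
\[
I(\mathbf m)=(m-1)I(\mathbf1)+I\big(\mathbf m-(m-1)\mathbf1\big)\geq m.
\]
Thus every critical point outside $Z$ has index at least $m$. For small $\varepsilon>0$ the set $\{f\leq\varepsilon\}$ deformation retracts onto $Z$, by Theorem~\ref{thm:Loj}. On its complement, $f$ can be perturbed to a Morse function whose indices are still at least $m$~\cite[\S22]{Mil}. So $X$ is obtained from $Z$, up to homotopy, by attaching cells of dimension at least $m$. Moreover, $X$ is $(m-1)$-connected, because a generic height function on an orbit has a single minimum and all its other indices are at least $m$. It follows that $Z$ is $(m-2)$-connected.

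Finally, adjoining $P_0=-\sum_iP_i$ and passing to traceless parts identifies $\cP^\HH_{\blam}(\br)$ with such a space $Z$ for $\mathfrak{sl}_d(\HH)$, where $m=4$. (When $d=1$ the space is a point.)
\end{proof}

\begin{cor}
For admissible data, $\cE^\HH$, $\cP_S^\HH(\br)$, $\cF^\HH_{\blam}(\br)$, and $\cF^\HH_S(\br)$ are $2$-connected.
\end{cor}

\begin{proof}
The proof above gives $\pi_j(X,Z)=0$ for $j\leq3$. The preimage of $Z$ under the fiber bundle $\Sp(d)^{N+1}\to X$ is homeomorphic to $\Sp(d)\times\cE^\HH$, and the relative homotopy groups upstairs are the same. Symplectic groups are $2$-connected, so $\cE^\HH$ is too. For the other spaces, use the homotopy sequences of the principal bundles~\eqref{eq:quotients}.
\end{proof}

\section{Semistable Flags}\label{sec:flags}

From now on $\K$ is $\R$ or $\CC$, and the entries of $\br$ and of $\blam$ have the same total. Put $\alpha_0=(-\lambda_d,\dots,-\lambda_1)$ and $\alpha_i=\br_i$ for $i\geq1$, and define
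\[
X^\K=\prod_{i=0}^N\cH_{\alpha_i},\qquad\Phi(A_0,\dots,A_N)=\sum_iA_i,\qquad Z^\K=\Phi^{-1}(0)\simeq\cP^\K_{\blam}(\br).
\]
This section describes the Kirwan stratification of $X^\K$. Its complex version is well known~\cite{Kir,Rei}. We give proofs because we need precise information over $\R$.

Let $w_{ij}=\alpha_{ij}-\alpha_{i,j+1}$, with $\alpha_{i,d+1}=0$, so that $w_{ij}\geq0$ for $j<d$. Writing $\Pi_V$ for orthogonal projection onto $V$, we have $A_i=\sum_jw_{ij}\Pi_{V_{ij}}$, where $V_{ij}$ is spanned by eigenvectors for the $j$ largest eigenvalues. We use only the $V_{ij}$ with $w_{ij}\neq0$, and these are determined by $A_i$. In this way $X^\K$ is a product of partial flag manifolds, on which $G=\GL_d(\K)$ acts.

Given $x\in X^\K$, the \emph{degree} of a subspace $W\subset\K^d$ is
\[
\deg W=\sum_{i,j}w_{ij}\dim(W\cap V_{ij}).
\]
In particular $\deg\K^d=0$. A subquotient $W'/W$ inherits flags and has degree $\deg W'-\deg W$. Its \emph{slope} is its degree divided by its dimension, and it is \emph{semistable} if none of its subspaces has larger slope. Let $X^\K_{ss}$ be the set of $x$ for which $\K^d$ is semistable. Since Grassmannians are compact, this set is open, and over $\CC$ it is Zariski open. It contains $Z^\K$, because $\deg W\leq\tr(\Pi_W\Phi(x))$.

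\subsection{Retraction}

\begin{prop}\label{prop:retract}
$Z^\R$ is a strong deformation retract of $X^\R_{ss}$.
\end{prop}

\begin{proof}
In an eigenbasis of $A\in\cH_\alpha$, the infinitesimal action of a symmetric matrix $M$ on flags is $\dot A_{jl}=|\alpha_j-\alpha_l|M_{jl}$. This is the gradient of $\tr(MA)$ for the invariant metric $\sum_{\alpha_j\neq\alpha_l}\dot A_{jl}^2/|\alpha_j-\alpha_l|$. So the negative gradient trajectory of $\frac12\|\Phi\|^2$ through $x$ is $g(t)x$, where $\dot g=-\Phi(gx)g$ and $g(0)=\Id_d$. In particular the flow preserves $X^\R_{ss}$. By Theorem~\ref{thm:Loj}, it is enough to show that $\Phi(g(t)x)\to0$ when $x$ is semistable.

Let $\vol(g|V)$ be the factor by which $g$ multiplies volumes in $V$, and consider the Kempf--Ness function
\[
\psi(g)=\sum_{i,j}w_{ij}\log\vol(g|V_{ij}).
\]
Along the trajectory, $\frac{d}{dt}\log\vol(g|V)=-\tr(\Phi(gx)\Pi_{gV})$, so $\dot\psi=-\|\Phi(gx)\|^2$. As $\|\Phi(gx)\|$ is non-increasing, it suffices to bound $\psi$ from below on $G$.

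Write $g=k'\diag(e^{t_1},\dots,e^{t_d})k$ with $k,k'\in\Or(d)$ and $t_1\leq\dots\leq t_d$. Fix $k_0\in\Or(d)$ and let $W_l=k_0^{-1}\operatorname{span}(e_1,\dots,e_l)$. For a subspace $V$, let $T$ be the set of $l$ with $V\cap W_l\neq V\cap W_{l-1}$. Projection onto the coordinates in $T$ is an isomorphism on $k_0V$, so its volume factor on $kV$ is bounded below for $k$ near $k_0$. This projection commutes with diagonal matrices and does not increase volume. Hence, for such $k$,
\[
\log\vol(g|V)\geq\sum_{l\in T}t_l-C=t_d\dim V-\sum_{l<d}(t_{l+1}-t_l)\dim(V\cap W_l)-C.
\]
For $V=\R^d$, the only subspace whose weight can be negative, equality holds with $C=0$. Summing gives
\[
\psi(g)\geq-\sum_{l<d}(t_{l+1}-t_l)\deg W_l-C'\geq-C'.
\]
Finitely many such neighborhoods cover $\Or(d)$, so $\psi$ is bounded below.
\end{proof}

\subsection{Harder--Narasimhan Strata}

We use the following standard facts about spaces with several filtrations~\cite{FW,Tot}. The upper boundary of the convex hull of the points $(\dim W,\deg W)$ is the \emph{polygon} of $x$. Each of its vertices is attained by exactly one subspace. These subspaces form the \emph{Harder--Narasimhan filtration} $0=W_0\subset\dots\subset W_s=\K^d$, which is the only filtration whose quotients are semistable with strictly decreasing slopes. Finally, a flag-preserving linear map from a semistable space to a semistable space of smaller slope is zero.

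The \emph{type} $\tau$ of $x$ is the list of the numbers $\dim W_a$ and $\dim(W_a\cap V_{ij})$, and $X^\K_\tau$ is the set of points of type $\tau$. The complex filtration of a real point is invariant under conjugation, by uniqueness, so $X^\R_\tau=X^\CC_\tau\cap X^\R$.

Put $E_a=W_a\cap W_{a-1}^\perp$ and $d_a=\dim E_a$. We call $x$ \emph{split} if every $A_i$ preserves every $E_a$. In that case let $n_i(a,u)$ be the multiplicity of $u$ as an eigenvalue of $A_i$ on $E_a$. These numbers depend only on the type, as do
\begin{equation}\label{eq:codim}
c_{ab}=\sum_i\sum_{u>v}n_i(a,u)\,n_i(b,v)-d_ad_b\quad(a<b),\qquad c(\tau)=\sum_{a<b}c_{ab}.
\end{equation}

\begin{lem}\label{lem:strata}
Suppose $X^\K_\tau$ is non-empty.
\begin{enumerate}
\item[(a)] $X^\K_\tau$ is a $G$-invariant submanifold, and every other point of its closure has a strictly larger polygon. Over $\CC$ it is an irreducible constructible set.
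\item[(b)] Every point of $X^\K_\tau$ is joined to a split point by a path in $X^\K_\tau$.
\item[(c)] A split point is fixed by the torus of operators $\sum_at_a\Pi_{E_a}$. The normal space of $X^\K_\tau$ there is the sum, over $a<b$, of $c_{ab}$ copies of the character $t_b/t_a$. In particular $c_{ab}\geq0$, and $X^\K_\tau$ has codimension $c(\tau)$ over $\K$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix a filtration $W_\bullet$ of the right dimensions, with stabilizer $B\subset G$ and Lie algebra $\mathfrak b$. By the Bruhat decomposition, the points with the prescribed numbers $\dim(W_a\cap V_{ij})$ form a product $Y$ of $B$-orbits, one in each flag manifold. Those with semistable quotients form an open subset $Y^\circ$, which is Zariski open and irreducible over $\CC$. The map $G\times_BY^\circ\to X^\K$ is a bijection onto $X^\K_\tau$.

This map is an immersion. Indeed, suppose an endomorphism $\phi\notin\mathfrak b$ moves $x\in Y^\circ$ in a direction tangent to $Y$. Then for each $i$ there is an endomorphism $\phi_i$ preserving the $i$th flag with $\phi-\phi_i\in\mathfrak b$. Let $r\geq1$ be least such that $\phi W_a\subset W_{a+r}$ for all $a$, where $W_a=\K^d$ for $a>s$. For some $a$, the induced map $W_a/W_{a-1}\to W_{a+r}/W_{a+r-1}$ is nonzero. It is also induced by each $\phi_i$, so it preserves all the flags. This is impossible, because the slopes decrease.

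Now suppose that points of type $\tau$ converge to $x$, and pass to a subsequence whose filtrations converge to some $W_\bullet$. The numbers $\dim(W_a\cap V_{ij})$, and hence the degrees of the $W_a$, can only increase in the limit. So either $x$ has a strictly larger polygon, or none of these numbers changes and $W_\bullet$ is the filtration of $x$. This proves the claim about closures. It also shows that the filtration varies continuously on $X^\K_\tau$, so the immersion is an embedding.

(b) Apply $\sum_at^a\Pi_{E_a}\in B$ and let $t$ go from $1$ to $\infty$. Each $V_{ij}$ tends to $\bigoplus_a\Pi_{E_a}(V_{ij}\cap W_a)$. The flags induced on the quotients $W_a/W_{a-1}$ do not change, so the limit is a split point of the same type.

(c) The tangent space of the $i$th flag manifold is the sum, over $u>v$, of the spaces of maps from the $u$-eigenspace of $A_i$ to its $v$-eigenspace. The torus acts on maps from $E_a$ to $E_b$ by $t_b/t_a$, and $T_xY$ is the part with $b\leq a$. The tangent space of $X^\K_\tau$ contains, in addition, one copy of $\mathfrak{gl}_d/\mathfrak b\simeq\bigoplus_{a<b}\Hom(E_a,E_b)$. Subtracting gives~\eqref{eq:codim}.
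\end{proof}

\section{Components of Real Frame Spaces}\label{sec:real}

Throughout this section $(\br;\blam)$ is admissible. The unstable points then form a proper subvariety of $X^\CC$, so every unstable type which occurs has $c(\tau)\geq1$. Call a type occurring in $X^\CC$ a \emph{wall} if $c(\tau)=1$. Order all the types by non-decreasing area under their polygons. By Lemma~\ref{lem:strata}(a), the union of any initial segment of the strata is open. Let $\tau_1,\dots,\tau_h$ be the walls, in this order.

\subsection{Walls and Signs}

Let $\pi:\GL_d(\CC)^{N+1}\to X^\CC$ send $(g_0,\dots,g_N)$ to the flags spanned by the initial columns of the $g_i$. This is the quotient by a product $Q$ of block upper triangular groups. The closure of $\pi^{-1}(X^\CC_{\tau_l})$ is an irreducible hypersurface. It is invariant under complex conjugation, left multiplication by $\GL_d(\CC)$, and right multiplication by $Q$. So it is cut out by an irreducible polynomial with real coefficients, on which both groups act by characters. Dividing by a power of $\det g_0$ gives a left-invariant function $s_l$. We also set
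\[
s_{h+i}=\det g_i/\det g_0\qquad(i=1,\dots,N).
\]
Each of $s_1,\dots,s_{h+N}$ transforms under $Q$ by a product of powers of the determinants of the diagonal blocks. None of them vanishes at a semistable point.

We regard $\cE^\R$ as a subset of $\GL_d(\CC)^{N+1}$ by taking $g_i=U_i$ and letting $g_0$ be the permutation matrix which reverses the coordinates. Let $\Sigma\simeq(\Z/2)^{d(N+1)}$ be the group of tuples $(D_1,\dots,D_N;D_0)$ of diagonal sign matrices, acting on $\cE^\R$ by $U_i\mapsto D_0U_iD_i$. On left-invariant functions this has the same effect as multiplying each $g_i$ on the right by $D_i$, with the entries of $D_0$ reversed.

\begin{prop}\label{prop:signs}
The signs of $s_1,\dots,s_{h+N}$ give a bijection $\pi_0(\cE^\R)\to\{\pm1\}^{h+N}$. The characters by which $\Sigma$ acts on these functions are independent, so $\Sigma$ acts transitively on $\pi_0(\cE^\R)$.
\end{prop}

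\begin{proof}
Let $\widehat X=\Or(d)^{N+1}$, a principal bundle over $X^\R$ with group $L=Q\cap\Or(d)^{N+1}$. We use hats for preimages in $\widehat X$. The group $\Gamma=\Or(d)\times L$ acts on $\widehat X$ by left and right multiplication and preserves each stratum. A component of $\Gamma$ is specified by the determinant of the first factor and the determinants of the blocks of $L$. So $\pi_0(\Gamma)$ is an elementary abelian $2$-group.

For a wall $\tau$, exactly one pair $a<b$ has $c_{ab}\neq0$. Let $\epsilon_\tau\in\pi_0(\Gamma)$ be the class with determinants $(-1)^{d_a}$ and $(-1)^{n_i(a,u)}$. Suppose $x$ is a real or complex split point of type $\tau$, and lift it to a tuple $U=(U_0,\dots,U_N)$ of orthogonal or unitary matrices. Put $\rho=\Id_d-2\Pi_{E_a}$. Then
\begin{equation}\label{eq:reflection}
(g_i)_i\longmapsto\big(\rho\,g_i\,U_i^*\rho U_i\big)_i
\end{equation}
fixes $U$. Each $U_i^*\rho U_i$ commutes with $\diag(\alpha_i)$, and the determinants of $\rho$ and of the blocks of these matrices are those of $\epsilon_\tau$. By Lemma~\ref{lem:strata}(c), the map~\eqref{eq:reflection} acts as $-1$ on the line normal to the stratum at $U$.

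We first bound the number of components from above. Starting with $\widehat X$, remove the unstable strata one at a time, in decreasing order. Each step removes a closed submanifold $\widehat X_\tau$ from a $\Gamma$-invariant open set $\Omega$. If $c(\tau)\geq2$, the number of components does not change.

Suppose instead that $\tau$ is a wall. A point of $\widehat X_\tau$ determines the unordered pair $\{C,C'\}$ of components of $\Omega\setminus\widehat X_\tau$ on its two sides, where possibly $C=C'$. This pair is locally constant along $\widehat X_\tau$. By Lemma~\ref{lem:strata}(b) we can move to a lift of a split point, where~\eqref{eq:reflection} exchanges the two sides. Hence $C'=\epsilon_\tau C$ at every point of $\widehat X_\tau$. Any two points of $\Omega\setminus\widehat X_\tau$ in the same component of $\Omega$ are joined by a path crossing $\widehat X_\tau$ transversally finitely many times. Since $\epsilon_\tau^2=1$, each component of $\Omega$ breaks into at most two pieces.

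It follows that $\widehat X_{ss}$ has at most $2^{N+1+h}$ components. By Proposition~\ref{prop:retract} and homotopy lifting, the same is true of $\widehat Z\simeq\Or(d)\times\cE^\R$. So $\cE^\R$ has at most $2^{h+N}$ components.

It now suffices to prove that the characters are independent, since the $\Sigma$-orbit of any point of $\cE^\R$ then displays all $2^{h+N}$ sign patterns. Fix $l\leq h$, and use~\eqref{eq:reflection} for a complex split point of type $\tau_l$. This map multiplies each $s_j$ by the same sign as $\epsilon_{\tau_l}$ does, since that sign depends only on the block determinants. For $j>l$ we have $s_j(U)\neq0$, by the ordering of the strata, so the sign is $+1$. The function $s_l$ is a reduced equation of a hypersurface which is smooth at $U$. So $ds_l$ is nonzero on the normal line, and the sign for $j=l$ is $-1$. Finally, $L$ can change the signs of $s_{h+1},\dots,s_{h+N}$ arbitrarily. This triangular pattern shows that $\Gamma$ realizes every change of signs. The first factor of $\Gamma$ acts trivially on the $s_j$, and each component of $L$ contains diagonal sign matrices. So $\Sigma$ realizes every change of signs too.
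\end{proof}

\subsection{Walls and Hives}

Say that a regular function on $\GL_d(\CC)^{N+1}$ has \emph{weight} $\omega=(\mu_1,\dots,\mu_N;\nu)$ if it is left-invariant, and right multiplication by upper triangular matrices $(b_0,\dots,b_N)$ multiplies it by
\[
\prod_{j=1}^d(b_0)_{jj}^{-\nu_{d+1-j}}\prod_{i=1}^N\prod_{j=1}^d(b_i)_{jj}^{\mu_{ij}}.
\]
Let $R_\omega$ be the space of such functions. By the algebraic Peter--Weyl theorem, it is the space of invariants in $V_{\mu_1}^*\otimes\dots\otimes V_{\mu_N}^*\otimes V_\nu$. Theorem~\ref{thm:KT} therefore gives
\begin{equation}\label{eq:count}
\dim R_\omega=\#\{\text{integer hive chains with boundary }\omega\}.
\end{equation}
Both sides vanish unless all the vectors in $\omega$ are non-increasing. When $\omega=(\br;\blam)$ is integral, the Hilbert--Mumford criterion for flags~\cite{Tot,Kly} says that
\begin{equation}\label{eq:HM}
\pi(g)\in X^\CC_{ss}\iff f(g)\neq0\text{ for some }k\geq1\text{ and some }f\in R_{k\omega}.
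\end{equation}
Let $\omega_l$ be the weight of $s_l$.

\begin{prop}\label{prop:core}
The boundary map is a bijection from the integer points of $\cC$ onto the set of integer combinations $\sum_{l=1}^{h+N}n_l\omega_l$ with $n_1,\dots,n_h\geq0$.
\end{prop}

\begin{proof}
We may assume that $\omega=(\br;\blam)$ is integral. Indeed, the flag manifold $X^\CC$ and its semistable set depend only on the signs of finitely many rational linear forms in $\omega$, and they determine the $\omega_l$. The same holds for the set of active rhombi, since the boundaries of the hive chains which are flat at a given rhombus form a rational polyhedral cone. Some integral point gives all of these forms the same signs as $\omega$ does.

Let $H$ be an integer point of $\cC$ with boundary $\eta$. By~\eqref{eq:count}, $R_\eta\neq0$. Let $s$ be any nonzero element. At each inactive rhombus, the excess has a positive lower bound on the polyhedron of hive chains with boundary $\omega$. At each active rhombus, $H$ is flat. So for all large $k$, subtracting $H$ from a hive chain with boundary $k\omega$ leaves a hive chain. Adding $H$ is the inverse operation, so~\eqref{eq:count} gives $\dim R_{k\omega-\eta}=\dim R_{k\omega}$. Multiplication by $s$ is injective, and hence
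\[
R_{k\omega}=s\cdot R_{k\omega-\eta}\qquad\text{for all large }k.
\]
Applying this to powers of the functions in~\eqref{eq:HM}, we see that $s$ vanishes at no semistable point. As $s$ was arbitrary, $\dim R_\eta=1$, so $H$ is the only integer hive chain with boundary $\eta$. Moreover, every irreducible factor of $s$ cuts out a hypersurface of unstable points. So $s$ is a product of non-negative powers of $s_1,\dots,s_h$ and a left-invariant unit. Such a unit is a constant times a product of integer powers of $s_{h+1},\dots,s_{h+N}$. Thus $\eta$ has the required form.

Conversely, for $l>h$ the weights $\pm\omega_l$ are boundaries of chains of linear integer hives, which are flat everywhere. For $l\leq h$, use~\eqref{eq:count} to choose an integer hive chain $H_l$ with boundary $\omega_l$. By~\eqref{eq:HM}, every element of $R_{k\omega}$ with $k\geq1$ vanishes on the zero set of $s_l$, and so is divisible by $s_l$. Hence $\dim R_{k\omega-\omega_l}=\dim R_{k\omega}$. Adding $H_l$ is an injection between the corresponding sets of integer hive chains, so it is a bijection. Given an active rhombus, clear denominators to find an integer hive chain which is flat there and has boundary $k\omega$ for some $k\geq1$. It equals $H'+H_l$ for a hive chain $H'$. Excesses are non-negative, so $H_l$ is flat at this rhombus. Thus $H_l\in\cC$. Since $\cC$ is closed under addition, the proof is complete.
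\end{proof}

\subsection{Counting Components}

\begin{thm}\label{thm:torsor}
There is a $\Sigma$-equivariant bijection $\pi_0(\cE^\R)\simeq\Sigma/\cB^\perp$, and $\dim_{\Z/2}\cB=\dim\cC=h+N$.
\end{thm}

\begin{proof}
An element $\epsilon\in\Sigma$ multiplies $s_l$ by $(-1)^{\langle\epsilon,\omega_l\rangle}$. By Proposition~\ref{prop:signs}, the $\omega_l$ are independent modulo $2$, and $\Sigma$ acts transitively on $\pi_0(\cE^\R)$ with stabilizer equal to their common annihilator. By Proposition~\ref{prop:core}, their reductions span $\cB$, and the boundary map takes the linear span of $\cC$ isomorphically onto the span of the $\omega_l$.
\end{proof}

The same code counts the components of all the other real spaces. Write its elements as $(b_1,\dots,b_N;b_0)$, and let $\mathbf1_k\in(\Z/2)^d$ have ones in exactly its first $k$ positions.

\begin{cor}\label{cor:count}
The number of path components of each space below is the number of elements of $\cB$ satisfying the stated conditions, where $1\leq i\leq N$:
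\[
\begin{array}{lll}
\cP^\R_S(\br):&b_i=0;&\\[2pt]
\cP^\R_{\blam}(\br):&b_i=0,&b_0\in\{0,\mathbf1_d\};\\[2pt]
\cF^\R_S(\br):&b_i\in\{0,\mathbf1_{k_i}\};&\\[2pt]
\cF^\R_{\blam}(\br):&b_i\in\{0,\mathbf1_{k_i}\},&b_0\in\{0,\mathbf1_d\}.
\end{array}
\]
\end{cor}

\begin{proof}
Take $\pi_0$ in~\eqref{eq:quotients}, recalling that every component of $L_i$ contains a diagonal sign matrix. In each case we get the set of orbits on $\pi_0(\cE^\R)$ of a subgroup $\Sigma'\subset\Sigma$. For the spaces $\cP$, the matrices $D_1,\dots,D_N$ in $\Sigma'$ are arbitrary. For the spaces $\cF$, the first $k_i$ entries of $D_i$ must have product $1$. If the frame operator is fixed then $D_0=\Id_d$, and if only its spectrum is fixed then $\det D_0=1$. By Theorem~\ref{thm:torsor}, the number of orbits is $|\Sigma/(\cB^\perp+\Sigma')|=|\cB\cap(\Sigma')^\perp|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
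Part (a) is contained in Theorem~\ref{thm:torsor}, and the count in (b) is the second line of Corollary~\ref{cor:count}. Transitivity of $\Sigma$ shows that $\cP^\R_{\blam}(\br)/\Or(d)$ is connected, so a reflection exchanges the components when there are two. The entries of $\nu$ have the same total as those of the $\mu_i$, so the parity condition forces $d$ to be even.

For (c), a hive chain has $O(Nd^2)$ entries and rhombi. One linear program per rhombus decides whether it is active. A second decides whether its excess vanishes on all of $\cC$. This gives equations for the linear span of $\cC$, and a Hermite normal form gives a basis for the integer points of that span. Each such point is a difference of integer points of $\cC$, so the boundaries of the basis vectors generate $\cB$. The counts then require only linear algebra over $\Z/2$. All of these steps take time polynomial in the length of the input~\cite{Schr}.
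\end{proof}

\section{Tight Fusion Frames}\label{sec:tight}

Now let $\br_i$ consist of $k_i$ ones followed by zeros, and let every entry of $\blam$ equal $\frac1d\sum_ik_i$. The following estimate is modeled on arguments for the fundamental region of a quiver, due to Kac and refined by Crawley-Boevey~\cite{CB}.

\begin{lem}\label{lem:nowalls}
If $\sum_i\min(k_i,d-k_i)\geq2d$, every non-empty unstable stratum has codimension at least $2$.
\end{lem}

\begin{proof}
Let $W=W_1$ be the first step of the filtration of an unstable point. Put $p=\dim W$ and $q=d-p$. Let $e_i$ be the dimension of the intersection of $W$ with the $i$th subspace, and let $f_i=k_i-e_i$. By Lemma~\ref{lem:strata}(c), the codimension is at least
\[
c=\sum_{b>1}c_{1b}=\sum_ie_i(q-f_i)-pq.
\]
We have $2c=T+\Delta$, where
\[
T=\sum_i(e_iq+f_ip-2e_if_i)-2pq,\qquad\Delta=\sum_i(e_iq-f_ip)=d\deg W>0.
\]
So it suffices to prove $T\geq2$. We will use only that some $e_iq-f_ip$ is nonzero.

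Replacing $(e_i,f_i,k_i)$ by $(p-e_i,q-f_i,d-k_i)$ preserves $T$ and negates $e_iq-f_ip$, and terms with $k_i=0$ contribute nothing. So we may assume $0<k_i\leq d/2$ and $\sum_ik_i\geq2d$. Expanding verifies the identity
\[
T=pq\Big(\frac1d\sum_ik_i-2\Big)+\sum_i\varepsilon_i,\qquad\varepsilon_i=\frac{(e_iq-f_ip)^2}{k_id}+\frac{e_if_i(d-2k_i)}{k_i}.
\]
In particular $T>0$. If $p$ and $q$ are both even, then $T$ is even and we are done.

Otherwise we claim that $\varepsilon_i\geq k_i/d$ for every $i$, which again gives $T\geq2$. If $e_if_i=0$, then $\varepsilon_i$ is $k_ip^2/d$ or $k_iq^2/d$. If $e_if_i>0$ and $2k_i<d$, then $\varepsilon_i\geq e_if_i/(e_i+f_i)\geq\frac12$. If $2k_i=d$, then $p$ and $q$ are both odd, and $\varepsilon_i=(2e_i-p)^2k_i/d$. The claim holds in each case.
\end{proof}

For equal ranks we reduce to this range using spatial and Naimark complements. The same reduction is used to study existence in~\cite{KRS,CFMWZ}.

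\begin{proof}[Proof of Theorem~\ref{thm:tight}]
(a) By Lemma~\ref{lem:nowalls}, the preimage of $X^\R_{ss}$ in $\SO(d)^N$ is non-empty and connected. (The factor $\cH_{\alpha_0}$ is a point.) By Proposition~\ref{prop:retract}, the same is true of $\cE^+=\cE^\R\cap\SO(d)^N$, which maps onto the space of tight fusion frames.

(b) Fix $N$, and let $\cF(d,k)$ be the space of matrices $F=[F_1|\dots|F_N]\in\R^{d\times Nk}$ with $F_i^*F_i=\Id_k$ and $FF^*=\frac{Nk}d\Id_d$. It maps onto the space of tight fusion frames, and it is non-empty only if $k\leq d\leq Nk$. Suppose that $k<d<Nk$.

Taking the first $k$ or the last $d-k$ columns of each $U_i$ makes $\cE^+$ a bundle with connected fibers over both $\cF(d,k)$ and $\cF(d,d-k)$. This is the \emph{spatial complement}. Next, consider the matrices in $\SO(Nk)$ whose first $d$ rows form an element of $\sqrt{d/(Nk)}\,\cF(d,k)$. Taking and rescaling the first $d$ rows or the remaining rows makes this set a bundle with connected fibers over both $\cF(d,k)$ and $\cF(Nk-d,k)$. This is the \emph{Naimark complement}. Both operations therefore preserve the number of components of $\cF$. They also preserve
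\[
\delta=d^2-Nk(d-k)=Nk^2-d(Nk-d).
\]

As long as $k<d<Nk$, apply the first operation if $2k>d$, or the second if $Nk<2d$. Each step decreases $d+k$, so the process stops. If it stops with $2k\leq d$ and $Nk\geq2d$, then $\delta\leq0$. In this case $\cE^+$ is connected by the proof of (a), and hence so is the original space.

Otherwise it stops with $k=d$ or $d=Nk$, and then $\delta>0$. At this last stage there is only one tight fusion frame up to orthogonal equivalence, and it is an orthogonal sum of tight fusion frames in dimension one. (Summands may have unequal ranks, including rank zero.) Now retrace the steps. The spatial complement replaces each $P_i$ by $\Id-P_i$, and the Naimark complement replaces the projection $\frac d{Nk}F^*F$ by its complement. So both induce bijections on orthogonal equivalence classes and respect orthogonal sums. A summand with dimension and total rank $(b,a)$ becomes one with $(b,Nb-a)$ or $(a-b,a)$, and these pairs remain coprime. The original space is therefore a single $\Or(d)$-orbit, whose members are sums of pieces of dimension $b$, where $a/b$ is the frame bound in lowest terms.

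If $b$ is odd, negating one summand is a symmetry of determinant $-1$, so the orbit is connected. Suppose $b$ is even. Taking traces shows that any subspace invariant under all the $P_i$ has dimension divisible by $b$. This applies to the $(-1)$-eigenspace of an orthogonal matrix commuting with all the $P_i$. So the stabilizer lies in $\SO(d)$, and the orbit has two components.
\end{proof}

\begin{example}\label{ex:eight}
The tight fusion frames in $\R^8$ with ranks $(5,5,5,5,1)$, and so with frame bound $\frac{21}8$, form a disconnected manifold of dimension $32$. For comparison, $\dim\Or(8)=28$.

To construct one, use the Schur--Horn theorem to choose unit vectors $u_1,u_2,u_3\in\R^3$ with frame operator $\frac1{11}\diag(20,12,1)$. The three matrices $\frac{11}{32}(\Id_3-u_ju_j^*)$ and the matrix $\frac1{32}\diag(19,11,0)$ have rank two and sum to $\Id_3$. Factor them as $B_jB_j^*$ with $B_j\in\R^{3\times2}$, and let $B=[B_1|\dots|B_4]$. Conjugate the projection $B^*B$ by the four block sign matrices given by the rows of a $4\times4$ Hadamard matrix. The resulting rank-three projections $Q_i$ have sum $\frac{11}8\Id_8+vv^*$ for a unit vector $v$. Take $P_i=\Id_8-Q_i$ for $i\leq4$ and $P_5=vv^*$.

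For any tight fusion frame with these ranks, a common invariant subspace has dimension divisible by $8$. So the only symmetric matrices commuting with all the $P_i$ are scalars, which means that the sum map is a submersion onto the matrices of trace $21$. The dimension is therefore $4\cdot15+7-35=32$.

To see that the space is disconnected, let $M_1,\dots,M_4\subset\R^3$ be the planes orthogonal to the vertices of a regular tetrahedron. They form a tight fusion frame with bound $\frac83$. With $Q_i=\Id_8-P_i$, consider the map of $24$-dimensional spaces
\[
\Hom(\R^3,\R^8)\to\bigoplus_{i=1}^4\Hom(M_i,\im Q_i),\qquad\phi\mapsto(Q_i\phi|_{M_i})_i,
\]
whose determinant is one of Schofield's semi-invariants~\cite{Scho}. If $\phi$ is in the kernel, then
\[
\tfrac83\|\phi\|^2=\sum_{i\leq4}\|\phi\Pi_{M_i}\|^2=\sum_{i\leq4}\|P_i\phi\Pi_{M_i}\|^2\leq\sum_{i\leq5}\|P_i\phi\|^2=\tfrac{21}8\|\phi\|^2,
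\]
so $\phi=0$. Thus the map is an isomorphism for every tight fusion frame. After fixing bases of the $M_i$, each summand $\im Q_i\oplus\im Q_i$ of the target has a canonical orientation, so the determinant has a locally constant sign. A reflection of $\R^8$ respects these orientations and reverses that of the source, so both signs occur.
\end{example}

\section{Discussion}

Hives give the same answer to the existence question over all three scalar fields. Theorem~\ref{thm:real} shows that they also record the failure of connectedness which is special to $\R$. The integer points of the core have tensor product multiplicity one, as do all their multiples. Such rigid weights, and the divisors attached to them, also appear in Belkale's study of the extremal rays of the Horn cone~\cite{Bel}. The signs of the corresponding invariants decide whether two points of $\cE^\R$ can be joined by a path. We do not know whether those signs can be evaluated in polynomial time, nor whether the criterion for tight fusion frames of unequal ranks has a closed form like Theorem~\ref{thm:tight}(b).

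Theorem~\ref{thm:orbits} is sharp: non-degenerate triangles in $\R^{m+1}$ with fixed side lengths form a Stiefel manifold with $\pi_{m-1}\neq0$. We have not determined the components for the other symmetric spaces with a multiplicity equal to $1$, and there the answer must look different from Theorem~\ref{thm:real}. For example, $\Un(l)$ is an isotropy orbit for $\mathfrak{su}(l,l)$. The unitary solutions of $U_1+U_2+U_3=0$ form $l+1$ components, according to the multiplicity of $e^{2\pi\sqrt{-1}/3}$ as an eigenvalue of $U_1^{-1}U_2$. It would be interesting to know whether signs and signatures of this kind always suffice to separate the components.

\end{document}
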